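\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ar}{\mathfrak{a}}
\DeclareMathOperator{\re}{Re}

\title{\Large Enzymatic modification networks:\\
stable oscillations can occur if a futile cycle meets competition\\
and cannot occur otherwise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which post-translational modification schemes, with enzymes distinct from
substrates, can oscillate under mass action kinetics when the enzyme mechanisms are not
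prescribed. A connected scheme has a stable limit cycle for some choice of mechanisms if and
only if it contains a cycle driven by at least two enzymes, and some enzyme or substrate has
two binding partners. Every other scheme has a globally attracting steady state, for all
mechanisms and all rate constants. For the sequential and distributive dual futile cycle, whose
Michaelis--Menten version has no Hopf bifurcation by a theorem of Vassena, one additional
intermediate in any of the four conversions already permits stable oscillations. For the
Michaelis--Menten version itself we prove convergence of all solutions under an explicit
condition on the rate constants. No proof uses computer algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

A protein that is phosphorylated at two sites by a kinase $E$, and dephosphorylated by a
phosphatase $F$, in a fixed order and one site per encounter, is described by the \emph{scheme}
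\begin{equation}\label{eq:dual}
A\;\overset{E}{\underset{F}{\rightleftharpoons}}\;B\;
\overset{E}{\underset{F}{\rightleftharpoons}}\;C .
\end{equation}
A scheme records which enzyme converts which substrate into which. To obtain differential
equations, each arrow $S\xrightarrow{E}S'$ must be replaced by a \emph{mechanism}, for instance
by a chain of intermediates
\begin{equation}\label{eq:chain}
S+E\;\rightleftharpoons\;X_1\longrightarrow X_2\longrightarrow\cdots\longrightarrow X_m
\longrightarrow S'+E .
\end{equation}
The case $m=1$ is the Michaelis--Menten mechanism, and it turns \eqref{eq:dual} into the usual
\emph{dual futile cycle}. The case $m=2$ distinguishes the enzyme--substrate complex from the
enzyme--product complex. Longer chains describe conformational changes, nucleotide exchange or
processive modification. In applications the scheme is usually known much better than the
mechanisms \cite{XG}.

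Whether the dual futile cycle can oscillate is a long-standing question. After partial results in
\cite{WSmon,CFM,FK}, Vassena \cite{Vas} proved, with a computer-assisted positivity certificate,
that it has no Hopf bifurcation under mass action kinetics. Behind this question lies a general
one, posed by Conradi and Shiu \cite{CS}: which post-translational modification networks admit
oscillations? They also ask for results that hold when the precise mechanism is unknown. The
available answers concern particular families. The single futile cycle and the processive cycles
are globally stable \cite{AS,ES}, and some regulated single cycles do not oscillate \cite{AAS}.
Oscillations occur in mixed \cite{SK,CMS}, cyclic \cite{CM} and non-sequential \cite{JOU,RMBS}
double phosphorylation.

This paper answers the mechanism-independent form of the question for all networks in which
enzymes and substrates are distinct species. Call a cycle of a scheme \emph{futile} if it uses at
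least two enzymes. Say that there is \emph{competition} if some enzyme binds two substrates or
some substrate binds two enzymes. Our main result, Thm.~\ref{thm:main}, is the following dichotomy
for connected schemes in which every arrow lies on a cycle.
\begin{quote}
\emph{If a scheme has both a futile cycle and competition, then all sufficiently long chain
mechanisms admit a stable limit cycle. If it lacks either one, then for every mechanism and all
rate constants each compatibility class has a globally attracting steady state.}
\end{quote}
The scheme \eqref{eq:dual} is on the oscillating side. We show that it needs no long chains:
\emph{every} choice of the four chain lengths other than $(1,1,1,1)$ admits a stable limit cycle
(Thm.~\ref{thm:dual}). For the exceptional choice, which is the network of \cite{Vas}, we prove
that all solutions converge if each intermediate decays at a rate no smaller than the sum of the
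four catalytic constants (Thm.~\ref{thm:MM}). We do not decide whether that network has periodic
orbits for the remaining rate constants.

Sec.~\ref{sec:prel} fixes the setting and proves two lemmas that lift limit cycles to larger
networks. Sec.~\ref{sec:example} constructs the limit cycles for \eqref{eq:dual}.
Sec.~\ref{sec:conv} contains the convergence results. Sec.~\ref{sec:osc} produces a limit cycle
from any futile cycle with competition and completes the classification.
Sec.~\ref{sec:concl} lists consequences and open problems.

\section{Structural preliminaries}\label{sec:prel}

\paragraph{Enzyme networks and their schemes.}
The setting is essentially that of Thomson and Gunawardena \cite{TG}. An \emph{enzyme network} has
three disjoint finite sets of species: substrates, enzymes and intermediates. Each intermediate
belongs to one enzyme. The reactions have mass action kinetics and are of the forms
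\[
S+E\to X,\qquad X\to X',\qquad X\to S+E,
\]
where $S$ is a substrate and $X,X'$ belong to the enzyme $E$. If a reaction $S+E\to X$ is present,
we say that $E$ and $S$ \emph{bind}. We assume that every substrate and every enzyme has a binding
partner, and that every intermediate lies on a path
\begin{equation}\label{eq:path}
S+E\to X\to\cdots\to X'\to S'+E
\end{equation}
whose inner vertices are intermediates. Mechanisms may be branched or reversible, and may contain
dead ends.

The \emph{scheme} of the network is a labelled directed graph on the substrates. It has an arrow
$S\xrightarrow{E}S'$ whenever $S'\ne S$ and a path \eqref{eq:path} exists. If $E$ binds $S$ but
converts it into nothing else, we draw a loop at $S$ with label $E$. Cycles are always directed and
simple, and loops count as cycles.

Throughout, we assume that \emph{every arrow lies on a cycle}. This is necessary for a positive
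steady state or periodic orbit, whose mean fluxes form a positive circulation. Erasing the enzymes
from all reactions leaves a directed graph on the substrates and intermediates. Its connected
components, which we call \emph{proteins}, are then strongly connected. A scheme is
\emph{connected} if it cannot be split into two parts that share neither a substrate nor an enzyme.
Such parts would evolve independently.

\paragraph{Conserved quantities.}
The total amount of each enzyme, free or bound, is conserved. So is the total amount of each
protein. A \emph{class} is the compact convex set of nonnegative states with prescribed positive
totals. Concentrations are denoted by brackets.

\begin{lemma}\label{lem:pos}
Every solution in a class is strictly positive for $t>0$. In particular, every compact invariant
subset of a class lies in the positive orthant.
\end{lemma}

\begin{proof}
A positive concentration stays positive, and the products of a reaction with positive reactants
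become positive at once. For each enzyme $E$, either $E$ or one of its intermediates is present
initially. By \eqref{eq:path}, $[E]>0$ for $t>0$. Positivity then spreads through each protein,
because proteins are strongly connected.
\end{proof}

\paragraph{Lifting limit cycles.}
A \emph{stable limit cycle} is a nonconstant periodic orbit whose nontrivial Floquet multipliers
lie inside the unit circle. For a network we require the orbit to be positive and take the
multipliers relative to its class. A network \emph{admits} a stable limit cycle if it has one for
some, and hence for an open set of, rate constants and totals. We use two classical facts about
smooth systems.
\begin{itemize}
\item[(P1)] (Fenichel \cite{Fen}.) Consider $\dot x=f(x,y,\eps)$, $\eps^r\dot y=g(x,y,\eps)$ with an
integer $r\ge1$. Suppose that $g(x,\phi(x),0)=0$ and that $\partial_yg$ is Hurwitz stable at these
points. Then a stable limit cycle of $\dot x=f(x,\phi(x),0)$ persists in the full system for small
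$\eps>0$.
\item[(P2)] (Pontryagin--Rodygin \cite{PR}.) Consider $\dot x=f(x,a)$, $\dot a=\delta h(x,a)$ with
scalar $a$. Suppose that the first equation has a stable limit cycle for $a=a_*$, and let
$\bar h(a)$ be the time average of $h$ over its continuation. If $\bar h(a_*)=0$ and
$\bar h'(a_*)<0$, then the full system has a stable limit cycle nearby for small $\delta>0$.
\end{itemize}
The next two lemmas are variants of Banaji's inheritance results \cite{Ban18,Ban23}, adapted to
shared enzymes.

Given an enzyme network, declare some enzymes, and at most one substrate in each protein, to be
\emph{frozen}. Declare some other substrates and intermediates to be \emph{fast}. We require that
each protein keeps a substrate that is not fast, and that each fast substrate binds only one
enzyme. In the \emph{reduced system}, frozen species have constant concentration $1$. Fast species
have concentration $0$ and pass their inflow instantly to their outgoing reactions, in proportion
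to the rate constants. The conservation laws of the enzymes and proteins without a frozen species
remain in force.

\begin{lemma}[Frozen and fast species]\label{lem:fast}
If the reduced system has a stable limit cycle on which all remaining concentrations are positive,
then the network admits a stable limit cycle.
\end{lemma}

\begin{proof}
Give each frozen species the total $1/\eps$, and multiply the rate constants of the reactions that
consume it by $\eps$. Multiply the rate constants of the reactions that consume a fast species by
$1/\eps$, and write the fast concentrations as $\eps y$. Use the conservation laws to eliminate all
free enzymes and one non-fast substrate of each protein, the frozen one if there is one. Then
$\eps$ times any frozen concentration equals $1+O(\eps)$, and the system has the form in (P1) with
$r=1$.

At $\eps=0$ the function $g$ is affine in $y$, with a compartmental matrix. This matrix is Hurwitz
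stable, because the free enzymes are positive and a path leads from every fast species to a
non-fast one. The solution of $g=0$ is positive, because a path also leads to every fast species
from a non-fast one. It balances inflow and outflow at each fast species. Since a fast substrate
binds only one enzyme, its branching ratios are constant. So the slow equation is the reduced
system, and (P1) applies.
\end{proof}

\begin{lemma}[Adding reactions and species]\label{lem:add}
Let $\mathcal N'\subset\mathcal N$ be enzyme networks such that distinct proteins of $\mathcal N'$
lie in distinct proteins of $\mathcal N$. If $\mathcal N'$ admits a stable limit cycle, so does
$\mathcal N$.
\end{lemma}

\begin{proof}
Give a new reaction the rate constant $\delta$ if it consumes a substrate or an intermediate of
$\mathcal N'$, and the rate constant $1$ otherwise. Give new enzymes the total $1$, and proteins
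disjoint from $\mathcal N'$ the total $\delta$. For $\delta=0$, the given orbit, extended by zero
concentrations of the new substrates and intermediates, is a periodic solution. Its variational
equation is block triangular. One block is that of $\mathcal N'$. The other is a periodic linear
compartmental system for the new substrates and intermediates.

In a protein that meets $\mathcal N'$, every new compartment drains into $\mathcal N'$, so the
monodromy matrix has $\ell^1$-norm less than $1$. In any other protein the monodromy matrix is
stochastic with positive entries, so it contracts the vectors of total zero. Hence the orbit is
linearly stable for fixed totals, and it persists for small $\delta>0$. It attracts a neighbourhood
whose size is independent of $\delta$, and this neighbourhood contains nonnegative states.
Therefore the orbit is nonnegative, and by Lemma~\ref{lem:pos} it is positive.
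\end{proof}

\section{An example: the dual futile cycle with one more intermediate}\label{sec:example}

The oscillations of \eqref{eq:dual} come from the following system, with parameters $K,a>0$:
\begin{equation}\label{eq:core}
\dot w=\frac a\xi-1,\quad \dot x_1=-Kw-x_1,\quad \dot x_2=x_1-x_2,\quad \dot x_3=x_2-x_3,
\qquad \xi:=1-x_1-x_2-x_3 .
\end{equation}

\begin{lemma}\label{lem:core}
Let $K$ be slightly larger than $K_0=8/3$. For $a$ near $1$, system \eqref{eq:core} has a stable
limit cycle with $\xi>0$. The time average of $\xi$ over it has negative derivative with respect to
$a$ at $a=1$.
\end{lemma}

\begin{proof}
First let $a=1$. Put $q=\xi-1$ and $\varphi(q)=1-1/(1+q)=q-q^2+q^3-\cdots$. Eliminating the other
variables gives, with $\partial=d/dt$,
\begin{equation}\label{eq:scalar}
\partial(\partial+1)^3q+K(\partial^2+3\partial+3)\,\varphi(q)=0 .
\end{equation}
The characteristic polynomial at the origin is $\chi_K(s)=s(s+1)^3+K(s^2+3s+3)$, and
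\[
\chi_{K_0}(s)=(s^2+3)\bigl(s^2+3s+\tfrac83\bigr).
\]
The root $\lambda(K)$ with $\lambda(K_0)=\ii\sqrt3$ satisfies
\[
K_0\lambda'(K_0)=\frac{12}{1-9\sqrt3\,\ii}=\frac{3}{61}\,(1+9\sqrt3\,\ii).
\]
So the origin loses stability in a Hopf bifurcation as $K$ increases through $K_0$. Write the
bifurcating solutions as
\[
q=2\re\bigl(\zeta\ee^{\ii\Omega t}+q_2\ee^{2\ii\Omega t}\bigr)+q_0+O(|\zeta|^3),
\]
where $K$, $\Omega$ and the mean $q_0$ are smooth functions of $|\zeta|^2$. Up to $O(|\zeta|^4)$,
the zeroth and second Fourier coefficients of \eqref{eq:scalar} give $q_0=2|\zeta|^2$ and
$q_2=\theta\zeta^2$, with
\[
\theta=\frac{K_0(s^2+3s+3)}{\chi_{K_0}(s)}\bigg|_{s=2\sqrt3\,\ii}
=\frac{-24+16\sqrt3\,\ii}{84-54\sqrt3\,\ii},
\qquad 1+2\theta=\frac{549+8\sqrt3\,\ii}{1317}.
\]
The first Fourier coefficient of $\varphi(q)$ is therefore
$\zeta\bigl(1-(1+2\theta)|\zeta|^2+O(|\zeta|^4)\bigr)$. Thus
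$\ii\Omega=\lambda\bigl(K(1-(1+2\theta)|\zeta|^2+O(|\zeta|^4))\bigr)$, and taking real parts yields
\[
\frac K{K_0}-1=\re\bigl[(1+9\sqrt3\,\ii)(1+2\theta)\bigr]|\zeta|^2+O(|\zeta|^4)
=\frac{111}{439}\,|\zeta|^2+O(|\zeta|^4).
\]
The bifurcation is nondegenerate and supercritical, so the orbits are stable limit cycles. The
average $m(K)=1+q_0$ of $\xi$ satisfies $m\to1$ and $Km'\to878/111$ as $K\downarrow K_0$.

For general $a$, substitute $x_i=a\hat x_i+(1-a)/3$ and $w=\hat w-(1-a)/(3K)$. Then
$\xi=a\hat\xi$, and the parameters $(K,a)$ become $(K/a,1)$. The average of $\xi$ is $a\,m(K/a)$.
Its derivative at $a=1$ is $m-Km'<0$.
\end{proof}

\begin{theorem}\label{thm:dual}
Realize the four arrows of \eqref{eq:dual} by chains of intermediates, each step of which may be
reversible or irreversible. If at least one chain has two or more intermediates, then the network
admits a stable limit cycle.
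\end{theorem}

\begin{proof}
By Lemma~\ref{lem:add} we may assume that all steps are irreversible. By the symmetry
$A\leftrightarrow C$, $E\leftrightarrow F$, we may assume that a long chain sits on $B\to A$ or on
$C\to B$. We apply Lemma~\ref{lem:fast} with $F$ frozen. Fix $K$ as in Lemma~\ref{lem:core}.

\emph{Long chain on $B\to A$.} Keep one intermediate $U$ of $A\to B$, one intermediate $V$ of
$B\to C$, and two intermediates $Y_1,Y_2$ of $B\to A$. Make $C$ and all other intermediates fast.
The reduced system, with our choice of rate constants, is
\[
A+E\xrightarrow{\eps^{-3}}U\xrightarrow{K/\eps}B+E,\qquad
B+E\xrightarrow{1}V\xrightarrow{\eps}B+E,\qquad
B\xrightarrow1Y_1\xrightarrow1Y_2\xrightarrow1A .
\]
Let the total of $E$ be $1+1/K$ and the protein total be $2+1/K+3/\eps$. Substitute
\[
[E]=\eps^2\eta,\qquad [V]=1+\eps w,\qquad
([B],[Y_1],[Y_2])=\eps^{-1}(1,1,1)+(x_1,x_2,x_3).
\]
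The conservation laws give $[U]=1/K-\eps w-\eps^2\eta$ and $[A]=\xi+\eps^2\eta$. The equations for
$x_2,x_3$ are those of \eqref{eq:core}. The others are
\begin{equation}\label{eq:scaled}
\dot w=a\eta-1+O(\eps),\qquad \dot x_1=-Kw-x_1+O(\eps),\qquad
\eps^3\dot\eta=1-\xi\eta+O(\eps),
\end{equation}
with $a=1$ and polynomial remainders. The slow equation is \eqref{eq:core}. By (P1) there is a
stable limit cycle for small $\eps$, and all concentrations are positive on it.

\emph{Long chain on $C\to B$.} Keep $U$, $V$ and two intermediates $X_1,X_2$ of $C\to B$. Make all
other intermediates fast. Now take
\[
B+E\xrightarrow{\eps^{-3}}V\xrightarrow{K/\eps}C+E,\quad
A+E\xrightarrow{\delta/\eps^2}U\xrightarrow{\eps}B+E,\quad
C\xrightarrow1X_1\xrightarrow1X_2\xrightarrow1B\xrightarrow{\eps\rho}A,
\]
with the same totals. Substitute
\[
[E]=\eps^2\eta,\quad [U]=1+\eps w,\quad [A]=\eps a/\delta,\quad
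([C],[X_1],[X_2])=\eps^{-1}(1,1,1)+(x_1,x_2,x_3).
\]
Then $[V]=1/K-\eps w-\eps^2\eta$ and $[B]=\xi+O(\eps)$ for fixed $\delta$. We obtain
\eqref{eq:scaled} again, together with $\dot a=\delta(\rho\xi-a\eta)+O(\eps)$. The limit
$\eps\to0$ is \eqref{eq:core} coupled to
\[
\dot a=\delta\,(\rho\xi-a/\xi).
\]
On a periodic orbit of \eqref{eq:core}, the average of $a/\xi$ is $1$. Choose $\rho$ so that the
average of $\rho\xi$ is $1$ at $a=1$. By Lemma~\ref{lem:core}, (P2) applies. Fix a small $\delta$
and then apply (P1).
\end{proof}

\begin{remark}
Thm.~\ref{thm:dual} covers the elementary-step model of the MAPK cycle by Markevich, Hoek and
Kholodenko \cite{MHK}, in which the phosphatase forms enzyme--product complexes. It also covers the
fully reversible mechanism $S+E\rightleftharpoons X_1\rightleftharpoons X_2\rightleftharpoons S'+E$.
We make no claim about measured values of the rate constants.
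\end{remark}

\section{Sufficient conditions for global convergence}\label{sec:conv}

We call a network \emph{globally stable} if, for all rate constants, each class contains a steady
state to which all solutions in that class converge.

\subsection{Schemes without a futile cycle}

\begin{prop}\label{prop:nofutile}
An enzyme network whose scheme has no futile cycle is globally stable.
\end{prop}

\begin{proof}
Set all free enzyme concentrations equal to $1$. Each protein then obeys an irreducible linear
compartmental system, which has a positive stationary state. By the conservation laws the enzymes
are stationary too. So we have a positive steady state.

Its fluxes form a circulation on the graph of substrates and intermediates. Decompose this
circulation into cycles. A cycle through at most one substrate involves a single enzyme. A cycle
through several substrates projects to a cycle of the scheme, so it involves a single enzyme by
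hypothesis. Hence every cycle of the decomposition is a cycle of reactions between complexes, and
the steady state is complex balanced.

By Horn and Jackson \cite{HJ}, a system with a positive complex balanced steady state has exactly
one positive steady state in each class. It also has a Lyapunov function that decreases strictly
along all other positive solutions. Every $\omega$-limit set is positive by Lemma~\ref{lem:pos}, so
LaSalle's principle gives the claim.
\end{proof}

\subsection{Schemes without competition}

For a single cycle of chains the next result is known \cite{AS,ES}. A maximum principle for the
fluxes covers arbitrary mechanisms and branching schemes.

\begin{prop}\label{prop:nocomp}
An enzyme network whose scheme is connected and has no competition is globally stable.
\end{prop}

\begin{proof}
There is one protein. Substrates and enzymes come in pairs $(S_i,E_i)$, and only partners bind. Let
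$j_i=k_i[S_i][E_i]$ be the total binding flux of the $i$th pair. Let $h_{il}(t)$ be the probability
density that a complex formed from $S_i+E_i$ at time $0$ dissociates into $S_l+E_i$ at time $t$.
Each $h_{il}$ is either zero or positive on $(0,\infty)$, and $h_i=\sum_lh_{il}$ has integral $1$.
The matrix $(\int h_{il})$ is stochastic and irreducible. Let $\pi>0$ be its stationary vector, and
put $u_i=j_i/\pi_i$.

Fix a class. Let $\mathcal A$ be the union of the solutions that stay in it for all
$t\in\mathbb R$. This set is compact, contains every $\omega$-limit set, and is positive by
Lemma~\ref{lem:pos}. On $\mathcal A$ the intermediates are determined by the past of the fluxes,
and
\[
\tfrac d{dt}[S_l]=\sum_ih_{il}*j_i-j_l,\qquad \tfrac d{dt}[E_l]=h_l*j_l-j_l,
\]
where $(h*j)(t)=\int_0^\infty h(\tau)j(t-\tau)\,d\tau$. Consequently
\begin{equation}\label{eq:maxp}
\dot u_l=k_l[E_l]\Bigl(\sum_i\frac{\pi_i}{\pi_l}\,h_{il}*u_i-u_l\Bigr)
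+k_l[S_l]\bigl(h_l*u_l-u_l\bigr).
\end{equation}
Each parenthesis is an average of past values minus the present value.

Let $u^+$ be the maximum of all the $u_l$ over $\mathcal A$. Suppose it is attained by $u_l$ at
time $0$ along some solution in $\mathcal A$. Then $\dot u_l(0)=0$, so both parentheses in
\eqref{eq:maxp} vanish. Hence $u_i\equiv u^+$ on $(-\infty,0]$ for $i=l$ and for all $i$ with
$h_{il}\neq0$. By irreducibility, repeating the argument gives this for all $i$. So the solution is
a steady state with all $u_i=u^+$. In the same way there is a steady state with all $u_i$ equal to
the minimum $u^-$.

At a steady state with all $u_i=u$, the intermediates are fixed multiples of $u$. Thus $[E_l]$
decreases with $u$, and $[S_l]=\pi_lu/(k_l[E_l])$ increases. The protein total is therefore
strictly increasing in $u$. It follows that $u^-=u^+$ and that $\mathcal A$ is a single point.
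\end{proof}

\subsection{The Michaelis--Menten dual futile cycle}

This subsection concerns the chain lengths left out of Thm.~\ref{thm:dual}. It is not needed for
the classification. We number the rate constants as in \cite{Vas}:
\begin{equation}\label{eq:MM}
\begin{aligned}
A+E&\overset{\kappa_1}{\underset{\kappa_2}{\rightleftharpoons}}U\xrightarrow{\kappa_3}B+E
\overset{\kappa_4}{\underset{\kappa_5}{\rightleftharpoons}}V\xrightarrow{\kappa_6}C+E,\\
C+F&\overset{\kappa_7}{\underset{\kappa_8}{\rightleftharpoons}}X\xrightarrow{\kappa_9}B+F
\overset{\kappa_{10}}{\underset{\kappa_{11}}{\rightleftharpoons}}Y\xrightarrow{\kappa_{12}}A+F .
\end{aligned}
\end{equation}
Wang and Sontag \cite{WSmon} proved convergence of almost all solutions when the enzyme totals are
sufficiently small. The condition below restricts neither the totals, nor the catalytic constants,
nor the Michaelis constants. In particular it is compatible with multiple steady states. The proof
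shows that the flow contracts areas, an approach taken for other enzymatic cycles in \cite{AAS}.

\begin{theorem}\label{thm:MM}
Assume that each of $r_1=\kappa_2+\kappa_3$, $r_2=\kappa_5+\kappa_6$,
$r_3=\kappa_{11}+\kappa_{12}$ and $r_4=\kappa_8+\kappa_9$ is at least
$\kappa_3+\kappa_6+\kappa_9+\kappa_{12}$. Then every solution of \eqref{eq:MM}, in every class,
converges to a steady state.
\end{theorem}

\begin{proof}
Let letters without brackets denote the components of a solution of the variational equation that
is tangent to the class. Use the coordinates
\[
\xi=-A-U,\quad \eta=C+X,\quad y_1=\xi+U,\quad y_2=\xi-V,\quad y_3=\eta+Y,\quad y_4=\eta-X .
\]
Then $A=-y_1$, $E=y_2-y_1$, $B=y_2-y_3$, $F=y_4-y_3$ and $C=y_4$. The variational equation consists
of $\dot\xi=\kappa_3U-\kappa_{12}Y$, $\dot\eta=\kappa_6V-\kappa_9X$ and
\begin{align*}
\dot y_1&=\dot\xi+r_1(\xi-y_1)+(\Lambda y)_1,
&(\Lambda y)_1&=-\kappa_1[E]y_1+\kappa_1[A](y_2-y_1),\\
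\dot y_2&=\dot\xi+r_2(\xi-y_2)+(\Lambda y)_2,
&(\Lambda y)_2&=\kappa_4[B](y_1-y_2)+\kappa_4[E](y_3-y_2),\\
\dot y_3&=\dot\eta+r_3(\eta-y_3)+(\Lambda y)_3,
&(\Lambda y)_3&=\kappa_{10}[B](y_4-y_3)+\kappa_{10}[F](y_2-y_3),\\
\dot y_4&=\dot\eta+r_4(\eta-y_4)+(\Lambda y)_4,
&(\Lambda y)_4&=-\kappa_7[F]y_4+\kappa_7[C](y_3-y_4).
\end{align*}

\emph{An invariant set of planes.} Consider a plane of solutions of the form
$y=\gamma\xi+\beta\eta$ with $\gamma,\beta\in[0,1]^4$. On it $\dot\xi=-p_1\xi+p_2\eta$ and
$\dot\eta=p_3\xi-p_4\eta$, where
\begin{align*}
p_1&=\kappa_3(1-\gamma_1)+\kappa_{12}\gamma_3,& p_2&=\kappa_3\beta_1+\kappa_{12}(1-\beta_3),\\
p_3&=\kappa_6(1-\gamma_2)+\kappa_9\gamma_4,& p_4&=\kappa_6\beta_2+\kappa_9(1-\beta_4).
\end{align*}
So $p_1,p_2\in[0,\kappa_3+\kappa_{12}]$ and $p_3,p_4\in[0,\kappa_6+\kappa_9]$. For $i=1,2$ the plane
evolves by
\begin{align*}
\dot\gamma_i&=(\Lambda\gamma)_i+r_i(1-\gamma_i)-(1-\gamma_i)p_1-\beta_ip_3,\\
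\dot\beta_i&=(\Lambda\beta)_i-r_i\beta_i+(1-\gamma_i)p_2+\beta_ip_4 .
\end{align*}
By the hypothesis, each right-hand side is nonnegative when its variable equals $0$, and
nonpositive when it equals $1$. The cases $i=3,4$ follow from the symmetry
$\xi\leftrightarrow\eta$, $y_i\leftrightarrow y_{5-i}$. Hence the cube $[0,1]^8$ is forward
invariant.

\emph{Contraction of area.} On such a plane, area is uniformly comparable to the area of the
projection to $(\xi,\eta)$. The latter has logarithmic derivative
$-p_1-p_4\le-\kappa_3(1-\gamma_1)$. Moreover
\[
\tfrac d{dt}(1-\gamma_1)\ge\kappa_1[E]-\bigl(\kappa_1[E]+\kappa_1[A]+r_1\bigr)(1-\gamma_1).
\]
By Lemma~\ref{lem:pos} and compactness, $[E]$ has a positive lower bound for $t\ge1$, uniformly on
the class. So $1-\gamma_1$ has one for $t\ge2$. The bivectors of the planes with
$\gamma,\beta\in\{0,1\}^4$ span $\bigwedge^2\mathbb R^6$. Therefore, for some $t_0$, the
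time-$t_0$ map shrinks all two-dimensional areas in the class by a factor of at least $2$.

\emph{Convergence.} We finish with the argument of R.~A.~Smith and of Li and Muldowney \cite{LM}.
Contraction of area excludes periodic orbits, since the images of a spanning disc would have areas
tending to zero. It persists under $C^1$-small perturbations supported in the interior of the
class. By Pugh's closing lemma \cite{Pugh}, a nonstationary $\omega$-limit point could be made
periodic by such a perturbation. So every $\omega$-limit set consists of positive steady states. It
is connected, and a class has at most three positive steady states \cite{WSnum}. Hence it is a
point.
\end{proof}

\section{Futile cycles with competition}\label{sec:osc}

A molecule needs an almost fixed time to run through a long chain. A cycle of long chains therefore
behaves like a population of noisy clocks, and we show that competition can always be arranged to
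synchronize them. The picture of synchronizing turnover cycles appears in \cite{SMH,JOU}, and for
queueing networks in \cite{RSV}. The amplitude expansion below parallels the one for noisy phase
oscillators \cite{Cra}.

\subsection{Three configurations}

Call a pair $(A,E)$ a \emph{switch} if some cycle leaves the substrate $A$ by an arrow labelled $E$
and enters $A$ by an arrow with another label. From here on, $A$ and $E$ denote a general substrate
and enzyme.

\begin{lemma}\label{lem:config}
A connected scheme with a futile cycle and competition contains one of the following.
\begin{itemize}
\item[(I)] A switch $(A,E)$ and an arrow out of $A$ whose label is not $E$.
\item[(II)] A switch $(A,E)$ and an arrow labelled $E$ in another protein.
\item[(III)] A strongly connected subscheme without loops, in which arrows with the same source
have the same label, and which contains a switch $(A,E)$ and a substrate $S\neq A$ whose outgoing
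arrows are labelled $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that none of them occurs. Every label on a futile cycle belongs to a switch of that cycle.
So a futile cycle with a repeated label would be of type (III). Hence the labels on each futile
cycle are distinct, and each of its arrows starts at a switch. Let $W\ne\emptyset$ be the set of
substrates on futile cycles. Since (I) fails, each substrate in $W$ binds only one enzyme.

Suppose an arrow leads from $A\in W$ to $S\notin W$. It lies on a cycle. That cycle is not futile,
so all its arrows have the same label. Its union with a futile cycle through $A$ is of type (III).
Hence no arrow leaves $W$, and $W$ consists of the substrates of some of the proteins.

Let $E$ be the enzyme of $A\in W$, and suppose that $E$ binds some $S\neq A$. If $S$ lies in another
protein, we have (II). Otherwise the scheme of the protein of $A$, without its loops, is of type
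(III). So $E$ binds only $A$. By connectedness, $W$ contains all substrates. Then there is no
competition, a contradiction.
\end{proof}

\subsection{A resonance lemma}

The outflow of $n$ consecutive intermediates, each with rate constant $n$, responds to the inflow
with the transfer function
\[
y=y_n(s)=(1+s/n)^{-n}.
\]
Their total content responds with $(1-y)/s$. For $\re s\ge0$ we have $|y|\le1$ and $|1-y|\le|s|$.

Suppose that for each $n$ we are given a real system
\begin{equation}\label{eq:lure}
\dot x=Mx+(u+v+uv)\,d,\qquad u=p\,P(x),\quad v=z\,Z(x).
\end{equation}
Here $M$ is Hurwitz stable, $d$ is a vector, $P$ and $Z$ are linear forms, and $p,z>0$ are
parameters. Suppose that
\begin{equation}\label{eq:transfer}
P\bigl((s-M)^{-1}d\bigr)=-\frac{1-G(y^q)}{s},\qquad
Z\bigl((s-M)^{-1}d\bigr)=-\frac{b(s,y)}{s},
\end{equation}
where the integer $q\geq1$ and the rational functions $G$ and $b$ do not depend on $n$. Put
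$\omega=2\pi/q$ and $b_\ell=b(\ii\ell\omega,\ee^{-\ii\ell\omega})$. We assume:
\begin{itemize}
\item[(H1)] $G$ is a probability generating function with no pole in the closed unit disc, and
$G'(0)>0$.
\item[(H2)] $b$ is regular at $(\ii\ell\omega,\ee^{-\ii\ell\omega})$ for $\ell\ge1$, and
$|b(s,y_n(s))|\le c\min(1,|s|)$ for $\re s\ge0$, with $c$ independent of $n$.
\item[(H3)] $\re b_1<0$, and $\re b_\ell>\ell^2\re b_1$ for $\ell\ge2$.
\item[(H4)] $\displaystyle\re\frac{b_1(b_2-2\bar b_1)}{\Delta}<0$, where
$\Delta=b_2-2b_1-2\re b_1$.
\end{itemize}
Note that $\re\Delta>0$ by (H3).

\begin{lemma}[Resonance Lemma]\label{lem:res}
Assume (H1)--(H4). For every large $n$ there are $p,z>0$ at which the origin of \eqref{eq:lure}
loses stability in a nondegenerate supercritical Hopf bifurcation. In particular, arbitrarily small
stable limit cycles occur.
\end{lemma}

\begin{proof}
Put $T=qG'(1)>0$. Take
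\[
p=n^{3/4},\qquad z=\mu\,n^{-1/4},\qquad \mu\ \text{ near }\ \mu_*=-\frac{T\omega^2}{2\re b_1}.
\]
Let $\alpha(s)=p(1-G(y^q))/s$, $\beta(s)=z\,b(s,y)/s$ and $D=1+\alpha+\beta$. The Jacobian $J$ at
the origin is a rank-one perturbation of $M$, and $\det(s-J)=\det(s-M)\,D(s)$. So its eigenvalues
with $\re s\ge0$ are the zeros of $D$, with multiplicity. We work with
\[
\Psi(s)=\frac{sD(s)}p=\frac sp+1-G(y^q)+\frac\mu n\,b(s,y).
\]

\emph{Location of the zeros.} For $\re s\ge0$ we have
\[
\re\bigl(1-G(y^q)\bigr)\ge G'(0)\,(1-|y|^q),\qquad |y|^{-2}\ge1+2\re s+|s|^2/n .
\]
At a zero of $\Psi$, (H2) forces $1-|y|^q=O(1/n)$, and so $s=O(1)$. On bounded parts of the
half-plane, $\Psi$ tends to $1-G(\ee^{-qs})$. By (H1) this limit vanishes only at the points
$\ii\ell\omega$, $\ell\in\mathbb Z$. No zeros of $D$ in the half-plane tend to $0$, because
$D(s)/p\to T$ as $s\to0$ and $n\to\infty$. By conjugation it remains to study finitely many
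$\ell\ge1$.

\emph{The crossing.} Near $\ii\ell\omega$, the function $\Psi$ converges to an analytic function
with a simple zero and derivative $T$. Also $\Psi(\ii\ell\omega)=O(1/p)$. So $\Psi$ has exactly one
zero $s_\ell=\ii\ell\omega+O(1/p)$ there, and it is simple. From
$\log y=-s+s^2/(2n)+O(n^{-2})$ we get, for $\delta=O(1/p)$,
\begin{equation}\label{eq:Psi}
\Psi(\ii\ell\omega+\delta)=T\delta+\frac{\ii\ell\omega}{p}
+\frac1n\Bigl(\frac{T\ell^2\omega^2}2+\mu b_\ell\Bigr)+O(n^{-3/2}).
\end{equation}
It follows that
\[
nT\re s_\ell=\mu_*\ell^2\re b_1-\mu\re b_\ell+o(1).
\]
Implicit differentiation of $\Psi(s_1)=0$ gives $nT\,ds_1/d\mu=-b_1+o(1)$. By (H3), $s_1$ crosses
the imaginary axis transversally at some $\mu_n\to\mu_*$, and all other eigenvalues except
$\bar s_1$ then have negative real part. Fix $\mu=\mu_n$ and write $s_1=\ii\Omega$.

\emph{The cubic coefficient.} Let $\alpha_k,\beta_k,D_k$ be the values of $\alpha,\beta,D$ at
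$\ii k\Omega$, and put $\phi_k=(\ii k\Omega-M)^{-1}d$. Then $u(\phi_k)=-\alpha_k$ and
$v(\phi_k)=-\beta_k$. The critical eigenvector is $\phi_1$. The left eigenvector $\psi$ with
$\psi(\phi_1)=1$ is $(u+v)\circ(\ii\Omega-M)^{-1}/D'(\ii\Omega)$, so $\psi(d)=1/D'(\ii\Omega)$. For
$k=0,2$ we have $(\ii k\Omega-J)^{-1}d=\phi_k/D_k$.

For a quadratic vector field with second derivative $\mathcal B$, the cubic coefficient of the Hopf
normal form is \cite[Ch.~5]{Kuz}
\[
c_1=\psi\Bigl(\mathcal B\bigl(\phi_1,-J^{-1}\mathcal B(\phi_1,\bar\phi_1)\bigr)
+\tfrac12\,\mathcal B\bigl(\bar\phi_1,(2\ii\Omega-J)^{-1}\mathcal B(\phi_1,\phi_1)\bigr)\Bigr),
\]
and the bifurcation is supercritical if $\re c_1<0$. Here
$\mathcal B(x,x')=\bigl(u(x)v(x')+u(x')v(x)\bigr)d$. Therefore
\begin{equation}\label{eq:c1}
D'(\ii\Omega)\,c_1=\frac{2\re(\alpha_1\bar\beta_1)\,(\alpha_1\beta_0+\alpha_0\beta_1)}{D_0}
+\frac{\alpha_1\beta_1\,(\bar\alpha_1\beta_2+\alpha_2\bar\beta_1)}{D_2}.
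\end{equation}
All $\beta_k$ are $O(z)$, $\alpha_1=-1-\beta_1$, and $D_0\sim\alpha_0=pT$. So the first term is
$O(z^2)$. Since $\Psi(\ii\Omega)=0$, formula \eqref{eq:Psi} gives
\[
n\Psi(2\ii\Omega)=n\bigl(\Psi(2\ii\Omega)-2\Psi(\ii\Omega)\bigr)
\longrightarrow T\omega^2+\mu_*(b_2-2b_1)=\mu_*\Delta .
\]
Hence $D_2=z(\Delta+o(1))/(2\ii\omega)$ and $\alpha_2=-1+O(z)$. Finally,
$\beta_k=z(b_k+o(1))/(\ii k\omega)$ for $k=1,2$, and $D'(\ii\Omega)\sim pT/(\ii\omega)$. Inserting
these into \eqref{eq:c1} yields
\[
c_1=\frac{z}{pT}\Bigl(\frac{b_1(b_2-2\bar b_1)}{\Delta}+o(1)\Bigr).
\]
By (H4), $\re c_1<0$ for large $n$.
\end{proof}

\subsection{Limit cycles in the three configurations}

\begin{prop}\label{prop:osc}
Suppose that a scheme contains (I), (II) or (III). Then there is $m_0$ such that every realization
of its arrows by chains \eqref{eq:chain} of lengths at least $m_0$ admits a stable limit cycle.
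\end{prop}

\begin{proof}
In each case we select a subscheme that is a union of cycles, and realize it by irreversible
chains. Lemma~\ref{lem:add} then supplies the other arrows and the unbinding reactions. In the
subscheme we use Lemma~\ref{lem:fast} and freeze all enzymes except $E$. We say that an arrow has
\emph{delay} $r$ if we keep $rn$ of its intermediates, each with rate constant $n$. All substrates
and intermediates that are not explicitly kept are fast. Delays will be at most $4$, so $m_0=4n$
will do.

Each reduced system below is affine in the kept intermediates, except for one bimolecular flux $j$.
Its two reactants play the roles of $P$ and $Z$. Given $p,z>0$, take the rate constant $pz$ for this
flux. Choose the totals so that there is a steady state with $j=1$ at which the reactants have the
concentrations $1/p$ and $1/z$. This steady state is positive. Let $x$ be the deviation of the kept
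intermediates from it, and let $P(x),Z(x)$ be the deviations of the reactants. Then
$j-1=u+v+uv$, and the reduced system has the form \eqref{eq:lure}.

The matrix $M$ describes the system with $j$ held constant. It is Hurwitz stable: each kept
intermediate either drains, or belongs to a closed linear compartmental system with one terminal
class and fixed total. It remains to check (H1)--(H4).

In cases (I) and (II), let $\Gamma$ be a cycle that exhibits the switch $(A,E)$. Let
$\ar_{\rm in}$ and $\ar_{\rm out}$ be its arrows into and out of $A$, and let $\ar'$ be the
additional arrow. On $\ar'$ keep one intermediate, with decay rate $\nu$, and let $g$ be the binding
constant.

\emph{Case (I).} Continue $\ar'$ along a cycle until it first meets $\Gamma$, and add this path to
$\Gamma$. Keep the substrate $A$. Give $\ar_{\rm out}$ delay $4$ and $\ar_{\rm in}$ delay $1$. The
flux $j$ is that of $A+E$, with $P$ the deviation of $[E]$ and $Z$ that of $[A]$. The flux into
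$\ar'$ is $g[A]$. It returns to $A$ with transfer function $R=\nu/(s+\nu)$ if the added path ends at
$A$, and $R=y\nu/(s+\nu)$ otherwise. In Laplace transforms of the deviations,
\[
sP=-(1-y^4)\,j,\qquad \bigl(s+g(1-R)\bigr)Z=-(1-y^5)\,j .
\]

\emph{Case (II).} Add to $\Gamma$ a cycle through $\ar'$. Keep $A$, and freeze the source of $\ar'$.
Give $\ar_{\rm out}$ delay $1$ and $\ar_{\rm in}$ delay $3$. Now $P$ is the deviation of $[A]$ and
$Z$ that of $[E]$. The flux into $\ar'$ is $g[E]$. With $R=\nu/(s+\nu)$,
\[
sP=-(1-y^4)\,j,\qquad \bigl(s+g(1-R)\bigr)Z=-(1-y)\,j .
\]

In both cases $q=4$, $\omega=\pi/2$, $G$ is the identity, and
\[
b=\frac{s\,(1-y^r)}{s+g(1-R)},\qquad r\in\{1,5\}.
\]
For (H2) it suffices to bound $s/(s+g(1-R))$ on $\re s\ge0$. The function $R$ is the Laplace
transform of a probability distribution whose mean is positive and independent of $n$, and whose
second moment is bounded in $n$. So $\re((1-R)/s)\ge0$ for $|s|\le s_0$, with $s_0$ independent of
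$n$. For $|s|\ge s_0$ we have $|R|\le\nu(\nu^2+s_0^2)^{-1/2}<1$. There the denominator has real
part bounded away from zero, and modulus at least $|s|-2g$. This proves (H2).

At $s=\ii\ell\omega$ and $y=(-\ii)^\ell$ we have $y^5=y$ and $|R|\le\nu/\omega$. Hence, as
$g\to\infty$ and $\nu\to0$,
\[
\frac g\omega\,b_1\to-1+\ii,\qquad \frac g\omega\,b_2\to4\ii,\qquad
\frac g\omega\cdot\frac{b_1(b_2-2\bar b_1)}{\Delta}\to\frac{(-1+\ii)(2+6\ii)}{4+2\ii}=-2 .
\]
If $\nu\le\omega/10$ and $\ell\ge3$, then $(g/\omega)|b_\ell|\le20\ell/9<\frac34\ell^2$. So (H3) and
(H4) hold once $g$ is fixed large and $\nu$ small.

\emph{Case (III).} Use the subscheme given by (III), and keep only the substrate $S$. Give delay $1$
to all arrows into or out of $A$. Let every substrate split its outflow equally among its arrows.
The flux $j$ is the total flux out of $S+E$, with $P$ the deviation of $[S]$ and $Z$ that of $[E]$.

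Follow a molecule from $S$ until its first return to $S$. Each visit to $A$ costs it two delayed
arrows. So $sP=-(1-G(y^2))j$, where $G$ is the generating function of the number of visits to $A$.
This number has a geometric tail, and it equals $1$ with positive probability. Thus (H1) holds with
$q=2$ and $\omega=\pi$.

Let $f_\ar(y)$ be the transfer function from $j$ to the flux entering the arrow $\ar$. The
coefficient of $y^k$ in $f_\ar$ is the expected number of times that the molecule enters $\ar$
after exactly $k$ delayed arrows. The enzyme $E$ is held only on the delayed arrows labelled $E$, so
\[
b=(1-y)\sum_{\ar\ \text{delayed, labelled }E}f_\ar(y).
\]
This is a rational function of $y$ with no pole in the closed unit disc, and it vanishes at $y=1$.
So (H2) holds, and $b_\ell=0$ for even $\ell$.

The function $f_\ar$ is odd if $\ar$ leaves $A$, and even if $\ar$ enters $A$. All arrows out of $A$
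are labelled $E$, and the steady fluxes $f_\ar(1)>0$ balance at $A$. For odd $\ell$ we therefore get
\[
b_\ell=2\sum_{\substack{\ar\text{ into }A\\ \text{labelled }E}}f_\ar(1)
-2\sum_{\ar\text{ out of }A}f_\ar(1)
=-2\sum_{\substack{\ar\text{ into }A\\ \text{not labelled }E}}f_\ar(1)<0,
\]
because $(A,E)$ is a switch. This gives (H3). The quantity in (H4) equals $b_1/2<0$.
\end{proof}

\subsection{The classification}

Props.~\ref{prop:nofutile} and \ref{prop:nocomp} give the first part of the main theorem.
Lemma~\ref{lem:config} and Prop.~\ref{prop:osc} give the second.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a connected scheme in which every arrow lies on a cycle.
\begin{enumerate}
\item Suppose that $\Sigma$ has no futile cycle, or no competition. Then, for every enzyme network
with scheme $\Sigma$ and all rate constants, each class contains exactly one steady state, and all
solutions in the class converge to it.
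\item Suppose that $\Sigma$ has a futile cycle and competition. Then there is $m_0$ such that every
realization of the arrows of $\Sigma$ by chains \eqref{eq:chain} of lengths at least $m_0$ has a
stable limit cycle, for a nonempty open set of rate constants and totals.
\end{enumerate}
\end{theorem}

\section{Conclusion}\label{sec:concl}

A scheme can exclude oscillations for all mechanisms in only two ways. Without a futile cycle the
network is complex balanced. Without competition its fluxes obey a maximum principle. We point out
three consequences.

First, suppose that every enzyme either only adds or only removes modifications, as kinases and
phosphatases do. Then every cycle other than a loop is futile. A connected scheme with at least one
conversion can oscillate exactly when it has competition. This includes all distributive multisite
schemes, also those with a separate enzyme for each step. It includes two single-site cycles that
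share one enzyme.

Second, oscillations need less structure than multistationarity. Enzyme sharing causes multiple
steady states only in certain motifs \cite{FW}. By Thm.~\ref{thm:main}, even a single futile cycle
with a competitive inhibitor of its kinase can oscillate, although a version with one
kinase--substrate complex cannot \cite{AAS}.

Third, the absence of Hopf bifurcations proved in \cite{Vas} does not show that ordered
distributive double phosphorylation is unable to oscillate. By Thm.~\ref{thm:dual}, resolving a
single enzyme--product complex is enough for stable oscillations.

Three questions remain open. The first is whether \eqref{eq:MM} has periodic orbits. By
Thm.~\ref{thm:MM} this would require an intermediate that decays more slowly than the sum of the
catalytic constants, and by \cite{Vas} the orbits could not arise in a Hopf bifurcation. The second
is the least possible $m_0$ in Thm.~\ref{thm:main}, for which our proof gives no explicit bound.
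The third is the extension to cascades, in which a substrate also acts as an enzyme.

\end{document}
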